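# Thom polynomials of the Thom–Boardman classes $\Sigma^{i,j}$ and $\Sigma^{i,1,1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Kőműves found nonnegative formulas for the Schur coefficients of the Thom polynomial of $\Sigma^{i,j}(r)$ when $j=1$ or $r=1-i$. We give a manifestly nonnegative formula for all $i,j,r$: each coefficient is the normalized squared norm of one explicit determinant. We also give a closed rational generating function for the third order Thom polynomials of $\Sigma^{i,1,1}(r)$, for all $i$ and $r$.

## 1. Results

We work over $\mathbb C$. Let $V,U$ be vector spaces with $\dim U-\dim V=r$. The Thom polynomial $[\Sigma^I(r)]\in\mathbb Z[c_1,c_2,\dots]$, evaluated at $c(U-V)$, is the $GL(V)\times GL(U)$-equivariant class of the closure of $\Sigma^I$ in the space of jets $(V,0)\to(U,0)$.

As in [FK], $\tilde\lambda$ is the conjugate partition and $s_\lambda=\det[c_{\tilde\lambda_a-a+b}]$. Throughout, $i\ge1$ and $h=i+r\ge1$. We write $\Delta(t_1,\dots,t_n)=\prod_{a<b}(t_b-t_a)$.

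### 1.1. Previous work

*Second order.* Ronga [Ro] gave a pushforward formula for $[\Sigma^{i,j}(r)]$. Fehér and Kőműves [FK, Theorems 4.8 and 4.10] expressed its Schur coefficients through nonnegative determinants in the two cases $h=1$ and $j=1$. For general parameters there are localization formulas [FR, Ko] and Kazarian's generating function [Ka], which yield the Schur coefficients only after cancellation. Pragacz and Weber [PW] proved that the coefficients are nonnegative, by a geometric argument that does not compute them.

*Third order.* The series for $\Sigma^{1,1,1}$ is known [BFR, BS]. Kazarian [Ka] computed those of $\Sigma^{2,1,1}$, $\Sigma^{2,2,1}$ and $\Sigma^{2,2,2}$. His general formula contains a multidegree that must be determined separately for each singularity. For unbounded $i$, the case $h=1$ of $\Sigma^{i,1,1}$ is the function singularity $A_3$, and is covered by Fehér and Matszangosz [FM]. I know of no earlier formula for $\Sigma^{i,1,1}(r)$ with general $i$ and $r$.

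### 1.2. All second order classes

Fix $1\le j\le i$. Put
$$\rho=h\Big(ij-\binom j2\Big),\qquad d=\rho-j(i-j).$$
Introduce indeterminates
$$g_{ka},\qquad q_{lat},\qquad p_{lab}=p_{lba},\qquad f_{abt}=f_{bat},$$
where $1\le k,a,b\le i$, $1\le t\le h$ and $l\ge1$. We set $f_{abt}=0$ if $\min(a,b)\le j$.

Give $p_{laa}$ and $f_{aat}$ weight $2$, and every other indeterminate weight $1$. For a polynomial with integer coefficients in these indeterminates $y$, define
$$\Big\|\sum_\alpha n_\alpha y^\alpha\Big\|^2=\sum_\alpha n_\alpha^2\prod_y\alpha_y!\,\operatorname{wt}(y)^{\alpha_y}.$$

Let $\mu,\beta$ be partitions with
$$\ell(\mu)\le i,\qquad \ell(\beta)\le h,\qquad|\mu|+|\beta|=d.\tag{1}$$
Define a $\rho\times\rho$ matrix $M_{\mu\beta}$ as follows. Its rows are indexed by the triples $(a,b,t)$ with $a\le j$, $a\le b\le i$ and $t\le h$. Its columns are:

| one column for each | entry in row $(a,b,t)$ |
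|---|---|
| box $(k,l)$ of $\mu$ | $g_{ka}q_{lbt}+g_{kb}q_{lat}$ |
| box $(k,l)$ of $\beta$ | $\delta_{kt}\,p_{lab}$ |
| pair $(k,l)$ with $k\le j<l\le i$ | $\delta_{ka}\,f_{lbt}$ |

Box $(k,l)$ lies in row $k$ and column $l$. Let $H(\lambda)$ denote the product of the hook lengths of $\lambda$.

**Theorem A.** *For all $1\le j\le i$ and $r\ge1-i$,*
$$[\Sigma^{i,j}(r)]=\sum_{\mu,\beta}C_{\mu\beta}\;s_{(i^h+\beta,\;\tilde\mu)},$$
*where the sum is over the pairs (1) and*
$$C_{\mu\beta}=\frac{\|\det M_{\mu\beta}\|^2}{2^{jh}\,H(\mu)\,H(\beta)\,H(j^{\,i-j})\prod_{(k,l)\in\mu}(i-k+l)}.$$

This removes the restriction "$h=1$ or $j=1$" of [FK], and writes every coefficient as a weighted sum of squares with positive weights.

It also decides which terms occur: $C_{\mu\beta}>0$ exactly when $M_{\mu\beta}$ is generically nonsingular. Since $\deg\det M_{\mu\beta}\le2\rho$, substituting random integers from $[1,4\rho]$ tests this in time polynomial in $i+h$. By the Schwartz–Zippel lemma the one-sided error is at most $1/2$.

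### 1.3. A third order family of unbounded corank

Put $m=i-1$ and take $3i$ ordered variables
$$(t_1,\dots,t_{3i})=(z,x_1,\dots,x_m,\;u_0,\dots,u_m,\;v_0,\dots,v_m).$$
With an auxiliary variable $w$, set
$$P(t)=\prod_{a=1}^m(t-x_a),\qquad Q(t)=(t-2z)P(t-z),$$
$$\kappa(u,v)=\frac1{v-u+z-w}\left(1-\frac{(w-2z)\,P(u-z)}{(v-u-z)\,P(v-w)}\right).$$

Let $\partial$ be the divided difference in $w$ at the nodes $u_0,x_1,\dots,x_m$. Thus $\partial w^l$ is the complete symmetric polynomial of degree $l-m$ in these nodes. Define
$$\Phi_i=\frac{\Delta(x_1,\dots,x_m)\,P(u_0-z)}{(m!)^2\prod_{a=0}^mQ(u_a)\,Q(v_a)\,(v_a-z-u_0)}\;\;\partial\Big(\prod_{a=1}^m\kappa(u_a,v_a)\Big).$$
Factors containing $v_a$ are expanded in powers of $1/v_a$, and $1/Q(u_a)$ is expanded in powers of $1/u_a$. Finally, define the linear operator
$$\mathcal S_r(t_1^{\alpha_1}\cdots t_{3i}^{\alpha_{3i}})=\det[c_{\alpha_a+b+r}]_{1\le a,b\le3i}.$$

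**Theorem B.** *For all $i\ge1$ and $r\ge1-i$,*
$$[\Sigma^{i,1,1}(r)]=\mathcal S_r(\Phi_i).$$
*Equivalently, only the $s_\lambda$ with $\lambda_1\le3i$ occur, and the coefficient of such an $s_\lambda$ is the coefficient of $\prod_at_a^{\tilde\lambda_a-a-r}$ in $\sum_{\pi\in S_{3i}}\operatorname{sgn}(\pi)\,\pi\Phi_i$, with $\pi$ acting on the expanded series.*

Only finitely many monomials contribute. Indeed, $\Phi_i$ is homogeneous, and $\mathcal S_r$ kills every monomial having an exponent less than $-r-3i$.

Theorem A is not a counting rule in terms of tableaux or paths, and Theorem B is not manifestly positive. The general class $\Sigma^{i,j,k}$ is not treated here.

## 2. Proof of Theorem A

We use the following reduction from [FK, Corollary 4.3 and Proposition 4.4]. Let $A,B$ be the universal bundles of ranks $i,h$. Let $R\subset A$ be the tautological bundle on the Grassmann bundle $\mathrm{Gr}_j(A)$, with projection $\mathrm{pr}$. Let $RA\subset S^2A$ be the image of $R\otimes A$. If
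$$\mathrm{pr}_*\,c_{\rm top}\big((RA)^*\otimes B\big)=\sum C_{\mu\beta}\,s_\mu(A^*)\,s_\beta(B),\tag{2}$$
then $[\Sigma^{i,j}(r)]=\sum C_{\mu\beta}s_{(i^h+\beta,\tilde\mu)}$.

We compute the numbers in (2) as expected numbers of zeros of a Gaussian section. This method of evaluating intersection numbers is used for lines on hypersurfaces in [BLLP]; see also [BL].

**Step 1: a count of zeros.** Take $N\ge d$. Let $A$ and $E$ be the tautological subbundles on $\mathrm{Gr}_i(\mathbb C^{i+N})$ and $\mathrm{Gr}_h(\mathbb C^{h+N})$, and put $B=E^*$. Let $X_\mu$ and $X_\beta$ be the Schubert cells, of dimensions $|\mu|$ and $|\beta|$, whose closures are dual to $s_\mu(A^*)$ and $s_\beta(B)$ in the Schur bases.

Let $Z$ be the restriction of $\mathrm{Gr}_j(A)$ to $X_\mu\times X_\beta$. It has dimension $\rho$, and
$$C_{\mu\beta}=\int_{\overline Z}c_\rho\big((RA\otimes E)^*\big).$$
The bundle $(RA\otimes E)^*$ is generated by the forms $F\in(S^2\mathbb C^{i+N}\otimes\mathbb C^{h+N})^*$. By Bertini's theorem, almost every $F$ has exactly $C_{\mu\beta}$ zeros on $\overline Z$, and they are nondegenerate and lie in $Z$.

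Choose the coordinates $F_{abt}=F(e_a,e_b;e'_t)$, $a\le b$, to be independent centred complex Gaussians of variance $1+\delta_{ab}$. This law is invariant under both unitary groups, because it is a multiple of the symmetrization of a standard Gaussian tensor. The Kac–Rice formula [AW, Theorem 6.2], applied in charts, gives
$$C_{\mu\beta}=\int_Z\varphi_\zeta(0)\;\mathbb E\big[\,|\det d_\zeta F|^2\;\big|\;F(\zeta)=0\big]\;d\mathrm{vol}(\zeta).\tag{3}$$
Here $\varphi_\zeta$ is the probability density of $F(\zeta)$ in a chosen frame. The determinant is taken in that frame and in a tangent basis of unit volume.

**Step 2: volumes and tangent spaces.** Give every Grassmannian the metric defined by the Hilbert–Schmidt norm on its tangent spaces $\operatorname{Hom}(A,A^\perp)$. Its Kähler form represents $\pi$ times the Plücker class. The Plücker degree of $\overline{X}_\mu$ is $|\mu|!/H(\mu)$, so $\mathrm{vol}(X_\mu)=\pi^{|\mu|}/H(\mu)$. On $Z$ we use the product of the base and fibre measures. Then
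$$\mathrm{vol}(Z)=\frac{\pi^\rho}{H(\mu)H(\beta)H(j^{\,i-j})}.\tag{4}$$

If $V_\bullet$ is the flag defining $X_\mu$, then
$$T_AX_\mu=\{\alpha\in\operatorname{Hom}(A,\mathbb C^{i+N}/A):\ \alpha(A\cap V_l)\subset(A+V_l)/A\ \text{ for all }l\}.$$
Apply Gram–Schmidt to the induced flags in $A$ and in $\mathbb C^{i+N}/A\cong A^\perp$. We obtain orthonormal bases $(g_k)$ of $A^*$ and $(e_{i+l})$ of $A^\perp$ such that
$$g_k\otimes e_{i+l},\qquad(k,l)\in\mu,$$
is an orthonormal basis of $T_AX_\mu$. Likewise $T_EX_\beta$ has an orthonormal basis $e_k'^*\otimes e'_{h+l}$, $(k,l)\in\beta$, where $e'_1,\dots,e'_h$ span $E$.

Choose an orthonormal basis $e_1,\dots,e_i$ of $A$ whose first $j$ vectors span $R$, and put $g_{ka}=g_k(e_a)$. Averaging over $R\in\mathrm{Gr}_j(A)$ amounts to taking the unitary matrix $(g_{ka})$ Haar distributed.

**Step 3: the derivative.** In these bases $F(\zeta)$ is the vector $(F_{abt})$, indexed by the rows of $M_{\mu\beta}$. Exactly $jh$ of its entries have variance $2$, so
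$$\varphi_\zeta(0)=\pi^{-\rho}\,2^{-jh}.\tag{5}$$
Conditioning these entries to vanish does not affect the other coordinates. For $a,b\le i$ and $t\le h$ write
$$q_{lat}=F_{i+l,a,t},\qquad p_{lab}=F_{a,b,h+l},\qquad f_{abt}=F_{abt}.$$
Under the conditioning, $f_{abt}=0$ when $\min(a,b)\le j$. Up to the stated symmetries, the remaining variables are independent, and their variances equal their weights.

Now differentiate $F(e_a,e_b;e'_t)$ by moving the frame.

* Along $g_k\otimes e_{i+l}$ the derivative is $g_{ka}q_{lbt}+g_{kb}q_{lat}$.
* Along $e_k'^*\otimes e'_{h+l}$ it is $\delta_{kt}p_{lab}$.
* Along the fibre direction $e_k^*\otimes e_l$, $k\le j<l\le i$, it is $\delta_{ka}f_{lbt}+\delta_{kb}f_{alt}$. The second term vanishes because $a\le j$.

These tangent vectors form a basis of unit volume, and the Jacobian matrix is $M_{\mu\beta}$. By (3), (4) and (5),
$$C_{\mu\beta}=\frac{\mathbb E\,|\det M_{\mu\beta}|^2}{2^{jh}H(\mu)H(\beta)H(j^{\,i-j})},\qquad g\text{ Haar unitary}.\tag{6}$$

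**Step 4: making $g$ Gaussian.** A standard complex Gaussian $i\times i$ matrix factors as $\tau g$, with $g$ Haar unitary and $\tau$ lower triangular and independent of $g$. The squares $\tau_{kk}^2$ are independent Gamma variables of shape $i-k+1$.

Replacing $g$ by $\tau g$ performs triangular column operations on $M_{\mu\beta}$ and multiplies its determinant by $\prod_k\tau_{kk}^{\mu_k}$. It therefore multiplies the expectation in (6) by
$$\prod_k\mathbb E\,\tau_{kk}^{2\mu_k}=\prod_{(k,l)\in\mu}(i-k+l).$$

All the variables are now independent complex Gaussians. Distinct monomials in them are orthogonal, and $\mathbb E|y^n|^2=n!\operatorname{wt}(y)^n$. So the new expectation is $\|\det M_{\mu\beta}\|^2$, which proves Theorem A. ∎

## 3. A Gysin formula for linked Grassmannians

For a vector bundle $\mathcal E$ put $\chi_{\mathcal E}(t)=\sum_lc_l(\mathcal E)t^{\operatorname{rk}\mathcal E-l}$. We expand $1/\chi_{\mathcal E}(t)$ in powers of $1/t$. The symbol $\operatorname{Res}$ extracts the coefficient of exponent $-1$ in each indicated variable. For a symmetric polynomial $F$, we write $F(S^*)$ for its value at the Chern roots of $S^*$.

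For the tautological bundle $S$ on $\pi:\mathrm{Gr}_m(\mathcal E)\to X$, the usual localization formula reads
$$\pi_*F(S^*)=\frac{(-1)^{\binom m2}}{m!}\operatorname{Res}_t\frac{F(t)\,\Delta(t)^2}{\prod_{a=1}^m\chi_{\mathcal E}(t_a)}.\tag{7}$$

Now let $X$ be a smooth irreducible variety, and let
$$0\to\mathcal P\to\mathcal E\to\mathcal Q\to0$$
be an exact sequence of nonzero bundles. Let $s\ne0$ be a section of a line bundle $\mathcal H$, and put $\sigma=c_1(\mathcal H)$. Let $\mathcal E'\subset\mathcal E$ be the locally free subsheaf that is the preimage of $s:\mathcal Q\otimes\mathcal H^{-1}\hookrightarrow\mathcal Q$.

Over $\{s\ne0\}$ we have $\mathcal E'=\mathcal E$. Let
$$Y\subset\mathrm{Gr}_m(\mathcal E)\times_X\mathrm{Gr}_m(\mathcal E')$$
be the closure of the diagonal over this open set. Write $\Gamma,\Gamma'$ for its tautological bundles and $\pi:Y\to X$ for the projection. All these data may be equivariant for a group action.

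**Proposition 1.** *For every symmetric polynomial $F$ in $m$ variables, as series in the $1/v_a$,*
$$\Delta(v)\;\pi_*\frac{F(\Gamma^*)}{\prod_{a=1}^m\chi_{\Gamma'}(v_a)}=\operatorname{Res}_u\;F(u)\,\Delta(u)\prod_{a=1}^m\frac{k(u_a,v_a)}{\chi_{\mathcal E}(u_a)},$$
*where*
$$k(u,v)=\frac1{v-u-\sigma}\left(1-\frac{\sigma\,\chi_{\mathcal Q}(u)}{(v-u)\,\chi_{\mathcal Q}(v-\sigma)}\right).$$

Spaces of this kind are studied as linked Grassmannians in [HO]. Step 2 below is a version of the degeneration of the diagonal into products of opposite Schubert varieties [Br]. We prove what we need directly.

*Proof.* **Step 1: reduction to $X=\mathbb A^1$.** Make the construction over $\mathbb A^1$, with $s$ the coordinate and with trivial bundles. The resulting variety $Y_{\rm univ}$ is integral and dominates $\mathbb A^1$, so it is flat over $\mathbb A^1$. It is equivariant for the product $G$ of $\mathbb C^*$ and the parabolic group preserving $\mathcal P\subset\mathcal E$.

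Twist by the frame bundle of the given data on $X$. This gives a flat family over the total space of $\mathcal H$, which we pull back along $s$. The pullback is flat over $X$, so $s$ is not a zero divisor on it. It is therefore the closure of its restriction to $\{s\neq0\}$, which is $Y$.

Hence it suffices to prove the formula $G$-equivariantly over $\mathbb A^1$. We may restrict to a maximal torus $T$.

**Step 2: reduction to $m=1$.** Let $u_b$ and $u'_b$ be the Chern roots of $\Gamma^*$ and $\Gamma'^*$. For polynomials $f,g$, let $\langle f,g\rangle=\pi_*(f(u)g(u'))$, computed on the space $Y$ with $m=1$. We claim that for arbitrary polynomials $f_1,\dots,f_m,g_1,\dots,g_m$,
$$\pi_*\left(\frac{\det[f_a(u_b)]}{\Delta(u)}\cdot\frac{(-1)^{\binom m2}\det[g_a(u'_b)]}{\Delta(u')}\right)=\det\big[\langle f_a,g_b\rangle\big].\tag{8}$$
Both sides are multilinear and alternating in the $f_a$, and likewise in the $g_a$. By restriction to fixed points, they depend only on $f_a$ modulo $\chi_{\mathcal E}$ and on $g_a$ modulo $\chi_{\mathcal E'}$. So it suffices to check (8) on bases.

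Choose a $T$-eigenbasis $e_1,e_2,\dots$ of $\mathcal E$ that begins with a basis of $\mathcal P$. Put $e'_l=e_l$ for $l\le\operatorname{rk}\mathcal P$, and $e'_l=se_l$ otherwise. This is a basis of $\mathcal E'$. Let $\epsilon_l,\epsilon_l'$ be the weights of $e_l,e'_l$, and use the bases
$$f_a(u)=\prod_{l<a}(u+\epsilon_l),\qquad g_a(u')=\prod_{l>a}(u'+\epsilon'_l),\qquad1\le a\le\operatorname{rk}\mathcal E.$$

Put $E^l=\langle e_a:a>l\rangle$ and $E'_l=\langle e'_a:a\le l\rangle$. Take the $f_a$ with $a\in I$ and the $g_a$ with $a\in J$, where $I,J$ are increasingly ordered $m$-sets. By the Kempf–Laksov formula [KL] in bialternant form, the two factors on the left of (8) are the classes of
$$\Omega^I=\{\dim(\Gamma\cap E^l)\ge\#\{a\in I:a>l\}\text{ for all }l\},$$
$$\Omega_J=\{\dim(\Gamma'\cap E'_l)\ge\#\{a\in J:a\le l\}\text{ for all }l\}.$$

At every point of $Y$, the map $\mathcal E'\to\mathcal E$ sends $\Gamma'$ into $\Gamma$, and $s:\mathcal E\to\mathcal E'$ sends $\Gamma$ into $\Gamma'$. Indeed, these are closed conditions that hold on the diagonal.

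If $l\le\operatorname{rk}\mathcal P$, the first map embeds $\Gamma'\cap E'_l$ in $\Gamma$, with image meeting $E^l$ trivially. If $l\ge\operatorname{rk}\mathcal P$, the second embeds $\Gamma\cap E^l$ in $\Gamma'$, with image meeting $E'_l$ trivially. In both cases
$$\dim(\Gamma\cap E^l)+\dim(\Gamma'\cap E'_l)\le m.$$

Consequently $Y$ misses $\Omega^I\times_{\mathbb A^1}\Omega_J$ unless $I\le J$ term by term. The pushforward has degree $\sum I-\sum J$, so it also vanishes if $I\le J$ and $I\ne J$. If $I=J$, it is a constant. That constant equals $1$ by Schubert duality on the fibre $s=1$.

Thus the left side of (8) is $\delta_{IJ}$. The case $m=1$ gives $\langle f_a,g_b\rangle=\delta_{ab}$, so the right side is $\delta_{IJ}$ as well.

**Step 3: the case $m=1$.** Here $Y$ is the closure of the graph of $[p:q]\mapsto[sp:q]$, with $p\in\mathcal P$ and $q\in\mathcal Q$. So it is the blow-up $b:Y\to\mathbb P(\mathcal E)$ along $\{s=0,\ q=0\}$. This centre is the transverse zero locus of a section of $\mathcal N=\mathcal H\oplus(\Gamma^*\otimes\mathcal Q)$.

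Let $e$ be the exceptional class. The map $\Gamma\otimes\mathcal H^{-1}\to\Gamma'$ has the exceptional divisor as its zero scheme, so $u'=u+\sigma-e$. Put $y=v-u-\sigma$. The Segre class formula for a blow-up [Fu, §4.2] gives
$$b_*\frac e{y+e}=\frac{c_{\rm top}(\mathcal N)}{\chi_{\mathcal N}(y)}=\frac{\sigma\chi_{\mathcal Q}(u)}{(v-u)\chi_{\mathcal Q}(v-\sigma)}.$$
Since $\frac1{v-u'}=\frac1y\big(1-\frac e{y+e}\big)$, we obtain
$$\Big\langle f,\frac1{v-u'}\Big\rangle=\operatorname{Res}_u\frac{f(u)\,k(u,v)}{\chi_{\mathcal E}(u)}.\tag{9}$$

**Step 4: conclusion.** By linearity assume $F(u)\Delta(u)=\det[f_a(u_b)]$ for some polynomials $f_a$. Take $g_a=1/(v_a-u')$. Cauchy's determinant gives
$$\frac{\Delta(v)}{\prod_a\chi_{\Gamma'}(v_a)}=\frac{(-1)^{\binom m2}\det[g_a(u'_b)]}{\Delta(u')}.$$
Apply (8) coefficientwise in the $1/v_a$. Then apply (9), using the residue variable $u_b$ in column $b$. This gives the proposition. ∎

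## 4. A birational model of $\overline{\Sigma^{i,1,1}}$

By stability of Thom polynomials we may assume $\dim V>i$. Through its derivatives at $0$, a 3-jet $f$ is a linear map
$$f:\mathcal D=V\oplus S^2V\oplus S^3V\longrightarrow U.$$

### 4.1. Probes

We use a form of Porteous's probes [Po]; compare [Ko]. A *probe* is a pair $(\gamma,\mathcal K)$, taken up to reparametrization, in which:

* $\gamma(\tau)=\xi\tau+\xi'\tau^2/2$ is a curve jet in $V$ with $\xi\ne0$;
* $\mathcal K\subset\gamma^*TV=V\otimes\mathbb C[\tau]/\tau^3$ is a free submodule of rank $i$;
* $\dot\gamma\in\mathcal K$ modulo $\tau^2$.

We say that $f$ *kills* the probe if $df_\gamma(\mathcal K)=0$ modulo $\tau^3$. These notions are independent of coordinates.

**Lemma 2.** *A jet in $\Sigma^{i,1}$ kills a probe if and only if it lies in $\Sigma^{i,1,1}$, and the probe is then unique. Among pairs consisting of a probe and a jet killing it, the condition $f\in\Sigma^{i,1}$ is open and nonempty.*

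*Proof.* If $\dim\ker df_0=i$, choose coordinates in which $f(y,x)=(y,g(y,x))$, with $x\in\mathbb C^i$ and $dg_0=0$. Boardman's first critical Jacobian extension [Bo] is the ideal $I=(y,g,\partial g/\partial x)$ in the local ring $\mathcal O$ of the source.

Suppose $f$ kills $(\gamma,\mathcal K)$. Then $dy(\mathcal K)=0$, so $\mathcal K$ is spanned by the $\partial/\partial x_a$. Hence $\gamma^*(\partial g/\partial x)=0$ modulo $\tau^3$. Also $(f\circ\gamma)'=0$ modulo $\tau^2$. Therefore $\gamma^*I=0$ modulo $\tau^3$.

Conversely, any regular $\gamma$ with this property, together with the span of the $\partial/\partial x_a$, is a probe killed by $f$. So the probes killed by $f$ correspond to surjections $\mathcal O/I\to\mathbb C[\tau]/\tau^3$, up to automorphisms of the target.

By definition, $f\in\Sigma^{i,1}$ means that $\mathcal O/I$ has embedding dimension one. Then $\mathcal O/I\cong\mathbb C[[\tau]]/(\tau^e)$ with $2\le e\le\infty$. The next Jacobian extension replaces $e$ by $e-1$, so $f\in\Sigma^{i,1,1}$ exactly when $e\ge3$. This proves the first assertion.

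A jet killing a probe has $\dim\ker df_0\ge i$, and equality is an open condition. Where equality holds, $\mathcal O/I$ has embedding dimension at least one, and equality is again open. The jet $(y,\;x_2^2+\dots+x_i^2,\;0,\dots,0)$ shows that this open set is nonempty. ∎

Let $L=\langle\xi\rangle$, and let $K$ be the reduction of $\mathcal K$ modulo $\tau$. Identify $V/K$ with a complement of $K$. There are unique linear maps $\phi,\psi:K\to V/K$ such that $\mathcal K$ is generated by the vectors
$$a+\phi(a)\tau+\psi(a)\tau^2/2,\qquad a\in K.$$
The condition on $\dot\gamma$ says that $\xi\in K$ and $\phi(\xi)\equiv\xi'$ modulo $K$. By Taylor expansion, $f$ kills the probe exactly when it vanishes on the $3i$-dimensional subspace $D\subset\mathcal D$ spanned by
$$a,\qquad\xi a+\phi(a),\qquad(\xi^2+\xi')a+2\xi\phi(a)+\psi(a)\qquad(a\in K).\tag{10}$$

We now compactify the space of probes so that $D$ extends to a subbundle of $\mathcal D$.

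### 4.2. The curve and the map $\phi$

Up to reparametrization, $\gamma$ is the same datum as $L$ together with the line $\langle\xi^2+\xi'\rangle\subset L^2\oplus V/L$. Let $X$ be the smooth projective variety parametrizing:

* flags $L\subset K\subset V$ of dimensions $1$ and $i$;
* lines $N\subset L^2\oplus V/K$;
* lines $M\subset\widetilde N$, where $\widetilde N\subset L^2\oplus V/L$ is the preimage of $N$.

The projection $M\to L^2$ is a section $s$ of $\mathcal H=L^2\otimes M^*$. Where $s\ne0$, we have $M=\langle\xi^2+\xi'\rangle$, and $N$ is the image of $M$. Put
$$\mathcal P=(L^2\oplus V/K)/N,\qquad\mathcal E=(LK\oplus V/K)/N,\qquad\mathcal Q=L\otimes K/L.$$

Let $Y\to X$ be the space of §3, with $m=i-1$. If $m=0$, take $Y=X$. Let $D_2\subset V\oplus LK$ be the preimage of $\Gamma$. It is a subbundle of rank $2i$.

### 4.3. Extending the cubic terms

Put $\mathcal A=\mathcal D/(V\oplus LK)$. There is an embedding of vector bundles
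$$\iota:L\otimes(L^2\oplus V/K)\to\mathcal A,\qquad\xi\otimes(\lambda\xi^2+y)\mapsto\tfrac23\lambda\xi^3+2\xi y.$$
Put $\mathcal A'=\mathcal A/\iota(L\otimes N)$. Over $\{s\ne0\}$ define
$$\Theta:L\otimes(LK\oplus V/K)\to\mathcal A,\qquad\xi\otimes(\xi a+y)\mapsto(\xi^2+\xi')a+2\xi y.$$
This does not depend on the scaling of $\xi$, or on the representatives of $\xi'$ modulo $L$ and $y$ modulo $K$. We have
$$(\Theta-\iota)\big(\xi\otimes(\lambda\xi^2+y)\big)=\tfrac\lambda2\,\iota\big(\xi\otimes(\xi^2+\xi')\big)\in\iota(L\otimes N).$$
In particular $\Theta=\frac32\iota$ on $L\otimes N$. So, over $\{s\neq0\}$, the map $\Theta$ induces $\theta:L\otimes\mathcal E\to\mathcal A'$, and $\theta$ agrees with $\iota$ on $L\otimes\mathcal P$.

**Lemma 3.** *The map $\theta$ extends to a fibrewise injective map $L\otimes\mathcal E'\to\mathcal A'$ on all of $X$.*

*Proof.* Locally choose a basis $\xi,a_1,\dots,a_m$ of $K$ with $\xi\in L$, and a generator $s\xi^2+\eta$ of $M$ with $\eta\in V/L$. Then $\xi'=\eta/s$. A local basis of $\mathcal E'$ consists of a basis of $\mathcal P$ and the elements $s\,\xi a_l$. We have
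$$\theta(\xi\otimes s\,\xi a)=(s\xi^2+\eta)a,$$
so $\theta$ is regular on $L\otimes\mathcal E'$.

On $L\otimes\mathcal P$ it is fibrewise injective, with cokernel $S^2(V/L)\oplus S^3V/L^3$. Let $a\notin L$. In this cokernel, $s\xi^2a\ne0$ if $s\ne0$, and $\eta a\ne0$ if $\eta\ne0$. Since $s$ and $\eta$ never vanish together, $\theta$ is injective on every fibre. ∎

Let $W_0\subset W\subset\mathcal D$ be the preimages of $0$ and of $\theta(L\otimes\Gamma')\subset\mathcal A'$. By Lemma 3 they are subbundles on $Y$. In the Grothendieck group,
$$W_0=V+LK+L\otimes N,\qquad W=W_0+L\otimes\Gamma'.\tag{11}$$
Let $\mathcal X\to Y$ parametrize first a line $D'/D_2\subset W_0/D_2$, and then an $m$-plane $D/D'\subset W/D'$. The variety $\mathcal X$ is irreducible and projective, and $D\subset\mathcal D$ is a subbundle of rank $3i$. The whole construction is $GL(V)$-equivariant.

**Proposition 4.** $\displaystyle[\overline{\Sigma^{i,1,1}}]=\int_{\mathcal X}c_{\rm top}(D^*\otimes U)$.

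*Proof.* Let $\mathcal X^\circ$ be the open set on which
$$s\ne0,\qquad\Gamma\cap\mathcal P=0,\qquad D\cap(V\oplus LK)=D_2.$$
The first condition gives a curve $\gamma$ and a subspace $K\ni\xi$. The second says that $D_2/K=\{\xi a+\phi(a)\}$ for a unique $\phi$ with $\phi(\xi)\equiv\xi'$. Then $W/(V\oplus LK)=\Theta(L\otimes D_2/K)$.

The third condition says that $D/D_2$ is a complement of $(V\oplus LK)/D_2\cong V/K$ in $W/D_2$. These complements are exactly the spaces (10), one for each $\psi$. Finally, $D'=D\cap W_0$ is determined by $D$. Hence $\mathcal X^\circ$ parametrizes probes bijectively.

The variety $\{(\zeta,f):f(D_\zeta)=0\}$ is a vector subbundle of $\mathcal X\times\operatorname{Hom}(\mathcal D,U)$, with quotient bundle $D^*\otimes U$. It is irreducible and proper over the jet space. By Lemma 2, a nonempty open subset of it maps bijectively onto $\Sigma^{i,1,1}$. It therefore maps birationally onto the closure, and pushing forward its class proves the formula. ∎

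## 5. Proof of Theorem B

The table lists the stages of $\mathcal X$, the Chern roots of the dual of each chosen bundle, and the reciprocal of $\chi$ for the ambient bundle. We use (11), together with $\chi_{K/L}=P$ and $\chi_{LK}=Q$.

| choice | roots | $1/\chi_{\rm ambient}(t)$ |
|---|---|---|
| $L\subset V$ | $z$ | $1/\chi_V$ |
| $K/L\subset V/L$ | $x_1,\dots,x_m$ | $\chi_L/\chi_V$ |
| $N\subset L^2\oplus V/K$ | $u_0$ | $\chi_K/\big(\chi_V\cdot(t-2z)\big)$ |
| $M\subset\widetilde N$ | $w$ | $1/\big((t-u_0)P\big)$ |
| $\Gamma\subset\mathcal E$, linked to $\Gamma'$ | $u_1,\dots,u_m$ | $\chi_K\chi_N/(\chi_VQ)$ |
| $D'/D_2\subset W_0/D_2$ | $v_0$ | $\chi_{D_2}/\big(\chi_VQ\cdot(t-z-u_0)\big)$ |
| $D/D'\subset W/D'$ | $v_1,\dots,v_m$ | $\chi_{D'}/\big(\chi_VQ\cdot(t-z-u_0)\,\chi_{\Gamma'}(t-z)\big)$ |

The roots of $D^*$ are $t_1,\dots,t_{3i}$, so the integrand in Proposition 4 is $\prod_a\chi_U(t_a)$. We push forward from the last row to the first. Formula (7) applies to every row but the fifth.

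For the fifth row we use Proposition 1, with $v_a$ replaced by $v_a-z$. Here $\sigma=w-2z$ and $\chi_{\mathcal Q}(t)=P(t-z)$, so
$$k(u,v-z)=\kappa(u,v).$$
This step consumes $\prod_a\chi_{\Gamma'}(v_a-z)^{-1}$ and one of the two factors $\Delta(v_1,\dots,v_m)$ produced by the last row. It supplies $\Delta(u_1,\dots,u_m)\prod_a\kappa(u_a,v_a)/\chi_{\mathcal E}(u_a)$.

Only the factors $\kappa$ involve $w$, and their coefficients in the $1/v_a$ are polynomials in $w$. So the fourth row applies $\partial$ to their product.

The constants from the second and last rows multiply to $1/(m!)^2$. The numerators in the table, together with one Vandermonde factor for each of the groups $(x_1,\dots,x_m)$, $(u_1,\dots,u_m)$ and $(v_1,\dots,v_m)$, multiply to $\Delta(t_1,\dots,t_{3i})$. One factor $\Delta(x_1,\dots,x_m)$ remains. Since $1/(u_0-2z)=P(u_0-z)/Q(u_0)$, we obtain
$$[\overline{\Sigma^{i,1,1}}]=\operatorname{Res}_t\;\Phi_i\;\Delta(t_1,\dots,t_{3i})\prod_{a=1}^{3i}\frac{\chi_U(t_a)}{\chi_V(t_a)}.$$

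Finally, $\chi_U(t)/\chi_V(t)=\sum_lc_l\,t^{r-l}$ and $\Delta(t)=\det[t_a^{b-1}]$. A monomial $t^\alpha$ of $\Phi_i$ therefore contributes $\det[c_{\alpha_a+b+r}]$. This proves the first form of Theorem B. The second follows because this determinant is alternating in $\alpha$ and equals $s_\lambda$ when $\alpha_a=\tilde\lambda_a-a-r$. ∎

## 6. Examples

**Theorem A outside the two families of [FK].** Take $(i,j,r)=(3,2,-1)$, $\mu=\varnothing$ and $\beta=(5,3)$. Then $\det M_{\mu\beta}=\pm f_{332}^2D_5D_3$. Here $D_5$ is the determinant of $(p_{lab})$ with $l\le5$ and $ab\in\{11,12,22,13,23\}$, and $D_3$ is its leading $3\times3$ minor.

The squared norm is $8\cdot16\cdot1440$ and the denominator is $16\cdot1440\cdot2$. So $s_{8,6}$ has coefficient $4$. This agrees with the value $\int_{\mathbb P^2}c_2((RA)^*)=4$ read directly from (2).

**Theorem B for small $i$.** For $i=1$,
$$\Phi_1=\frac1{(u_0-2z)(v_0-2z)(v_0-z-u_0)},$$
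which is the Bérczi–Szenes formula for $A_3$ [BS]. For $i=2$, write $x=x_1$. Then
$$\Phi_2=\frac{v_1-2z-x}{(u_0-2z)\,Q(u_1)\,(v_1-z-u_1)(v_1-x-u_0)(v_1-2x)\prod_{a=0}^1Q(v_a)(v_a-z-u_0)}.$$
At $r=-1$ this gives
$$5s_4+11s_{3,1}+6s_{2,2}+6s_{2,1,1}=5c_1^4-4c_1^2c_2-c_1c_3.$$
This is the known Thom polynomial of the tacnode. It yields the classical degree $50e^2-192e+168$ of the variety of tacnodal plane curves of degree $e$.
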